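\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ci}{\mathbb{S}^1}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Stability of the leo property under composition]{In which dimensions is the leo property stable under composition?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobok, \v Cin\v c, Oprocha and Troubetzkoy found an open dense set of Lebesgue measure-preserving circle maps that stay locally eventually onto (leo) when composed with rotations, and asked about higher dimensions. We determine the largest such set and show that its elements stay leo when composed with arbitrary continuous measure-preserving maps. On closed manifolds of dimension at least two, we show that stability under isometries is generic but that non-transitive maps are dense. There, stability under all measure-preserving maps holds on a dense meager set.
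\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $d$ with normalized volume $\lambda$. Let $C_\lambda(M)$ be the space of continuous self-maps of $M$ that preserve $\lambda$, with the uniform metric $\rho$. The study of typical conservative systems goes back to Oxtoby and Ulam \cite{OU}, who showed that for $d\ge2$ a generic volume-preserving homeomorphism is ergodic. Once invertibility is dropped, a very strong kind of transitivity becomes available. A map is \emph{locally eventually onto (leo)} if every nonempty open set is mapped onto $M$ by some iterate.

Since $C_\lambda(M)$ is a semigroup, one can also ask whether a typical property survives composition. On a torus put $r_\alpha(x)=x+\alpha$ and $T_{\alpha,\beta}(f)=r_\alpha\circ f\circ r_\beta$. The main theorem of Bobok, \v Cin\v c, Oprocha and Troubetzkoy \cite[Theorem 1]{BCOT} states that $C_\lambda(\Ci)$ contains an open dense set of leo maps which is invariant under all $T_{\alpha,\beta}$. Their set is a union of small balls around specially chosen piecewise affine maps. They ask whether such results hold on higher dimensional tori, generically or on open sets. We consider the following question.
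\begin{quote}
How large is the set of $f\in C_\lambda(M)$ such that $u\circ f\circ v$ is leo for all isometries $u,v$, or even for \emph{all} $u,v\in C_\lambda(M)$?
\end{quote}
We answer both versions in every dimension.
\begin{center}
\begin{tabular}{c|c|c}
 & $u,v$ isometries & $u,v$ arbitrary\\ \hline
$d=1$ & contains an open dense set & contains an open dense set\\
$d\ge2$ & residual, with empty interior & dense and meager
\end{tabular}
\end{center}

We start with the circle. For $f\in C_\lambda(\Ci)$ with a lifting $F$ put
$$\ell(f):=\min_{x\in\R}\big|F([x,x+1])\big|,$$
where $|\cdot|$ denotes length. We always have $\ell(f)\ge1$. Equality means that $f$ becomes a continuous interval map when the source and the target are each cut open at a suitable point. This turns out to be the only obstruction.

\begin{restatable}{thm}{thmcircle}\label{t:circle}
The set $\mathcal O:=\{f\in C_\lambda(\Ci):\ell(f)>1\}$ is open and dense. Moreover:
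\begin{enumerate}
\item $u\circ f\circ v$ is leo for all $f\in\mathcal O$ and all $u,v\in C_\lambda(\Ci)$.
\item If in addition $\deg u\ne0$, then $u\circ f\circ v\in\mathcal O$. In particular $\mathcal O$ is invariant under all $T_{\alpha,\beta}$.
\item Every open set of transitive maps that is invariant under all $T_{\alpha,\beta}$ is contained in $\mathcal O$.
\item Every ball of radius $r\le1/2$ in $C_\lambda(\Ci)$ contains a ball of radius $r/16$ lying in $\mathcal O$.
\end{enumerate}
\end{restatable}

Thus \cite[Theorem 1]{BCOT} holds with arbitrary maps in place of rotations, on an explicit set that cannot be enlarged and whose complement is porous. If openness is not required, the maps with only leo rotations can also be described exactly.

\begin{restatable}{thm}{thmall}\label{t:all}
Let $f\in C_\lambda(\Ci)$ have a lifting $F$. All the maps $T_{\alpha,\beta}(f)$ are leo if and only if the following holds: every interval $J\subset\R$ (open, closed or half-open) with $0<|J|\le1$ that $F$ maps into a translate of $J$ is closed and has length $1$.
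\end{restatable}

We now turn to higher dimensions. Let $\omega\colon(0,\infty)\to(0,\infty)$ satisfy $\omega(r)\le r$. Call $u\in C_\lambda(M)$ \emph{$\omega$-open} if there is $r_0>0$ such that
\begin{equation}\label{e:omega}
u(B(x,r))\supset B(u(x),\omega(r))\quad\text{for all }x\in M\text{ and }r\le r_0.
\end{equation}
Isometries are always $\omega$-open. For $\omega(r)=e^{-1/r}$, so are all $C^1$ local diffeomorphisms in $C_\lambda(M)$ and all homeomorphisms in $C_\lambda(M)$ with H\"older inverse.

\begin{restatable}{thm}{thmgeneric}\label{t:generic}
Let $d\ge2$. For every $\omega$ there is a dense $G_\delta$ set $\mathcal G\subset C_\lambda(M)$ such that
\begin{enumerate}
\item $u\circ f\circ v$ is leo for all $f\in\mathcal G$ and all $\omega$-open $u,v$; in particular $f$ is leo;
\item $u\circ f\circ v\in\mathcal G$ for all $f\in\mathcal G$ and all isometries $u,v$.
\end{enumerate}
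\end{restatable}

So \cite[Theorem 1]{BCOT} holds on every torus if ``open'' is replaced by ``$G_\delta$''. The next result shows that this replacement is necessary, even if one ignores the rotations and asks only for transitivity.

\begin{restatable}{thm}{thmnotopen}\label{t:notopen}
Let $d\ge2$. There is a dense set of $g\in C_\lambda(M)$ for which $M$ is the union of two continua of measure $1/2$, each with nonempty interior and each mapped into itself by $g$. In particular, the set of transitive maps has empty interior in $C_\lambda(M)$.
\end{restatable}

This applies in every homotopy class that meets $C_\lambda(M)$, for instance near $x\mapsto2x$ on the $2$-torus. By contrast, Andersson \cite{An} proved that all area-preserving local homeomorphisms homotopic to that map are transitive.

Our last result describes what is left of Theorem~\ref{t:circle}(1) when $d\ge2$. Its second part shows that the modulus $\omega$ cannot be removed from Theorem~\ref{t:generic}.

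\begin{restatable}{thm}{thmarbitrary}\label{t:arbitrary}
Let $d\ge2$.
\begin{enumerate}
\item For a dense set of $f\in C_\lambda(M)$, the map $u\circ f\circ v$ is leo for all $u,v\in C_\lambda(M)$.
\item For a generic $f\in C_\lambda(M)$, there is a homeomorphism $u\in C_\lambda(M)$ such that $u\circ f$ is not leo.
\item For a generic $f\in C_\lambda(M)$, the map $u\circ f\circ v$ is topologically weakly mixing for all $u,v\in C_\lambda(M)$.
\end{enumerate}
\end{restatable}

We do not know whether weak mixing can be replaced by topological mixing in (3).

On the interval, leo is generic among Lebesgue measure-preserving maps by \cite{BT}, and it holds on an open dense set by \cite{BCOT2}; see also the survey \cite{Survey}. The idea of deducing leo from the growth of the length of arcs is taken from \cite{BCOT}, and our Lemma~\ref{l:fill} takes the place of the window perturbations used there. In higher dimensions the closest work is by Karasov\'a, Kowalewski and Oprocha \cite{KKO}. They prove that leo is generic among chain transitive maps of a class of spaces that includes all compact connected manifolds. Like them, we combine stable covering relations with a Baire argument to prove Theorem~\ref{t:generic}. Their theorem involves neither a prescribed measure nor compositions, and it does not imply genericity in the subspace $C_\lambda(M)$.

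\section{Preliminaries}

\subsection{Notation and background material}
We often write $fg$ for $f\circ g$. The open $r$-neighborhood of a point or set $X$ is $B(X,r)$, and $\D$ is the closed unit ball of $\R^d$. The space $C_\lambda(M)$ is closed among continuous maps, hence complete. A property is \emph{generic} if it holds on a dense $G_\delta$ set. Every $f\in C_\lambda(M)$ is onto, and $\lambda(f(K))\ge\lambda(K)$ for compact $K$, because $K\subset f^{-1}(f(K))$.

\begin{lem}\label{l:back}
Let $f\in C_\lambda(M)$ and let $K,L$ be compact sets with $f(K)\subset L$ and $\lambda(L)\le\lambda(K)$. Then $f^{-1}(\Int L)\subset K$.
\end{lem}
\begin{proof}
The open set $f^{-1}(\Int L)\setminus K$ lies in the null set $f^{-1}(L)\setminus K$.
\end{proof}

We use two classical theorems.
\begin{itemize}
\item[(OU)] (Oxtoby--Ulam \cite{OU}; see \cite[Appendix 2]{AP}.) Let $N$ be a compact connected topological manifold, possibly with boundary. Let $m,m'$ be non-atomic Borel measures on $N$ of the same finite mass, positive on nonempty open sets and zero on the boundary. Then $\psi_*m=m'$ for some homeomorphism $\psi$ of $N$ that fixes the boundary pointwise.
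\item[(S)] (Schoenfeld \cite{Sch}.) Every Borel probability measure with full support on a Peano continuum $Y$ is the image of Lebesgue measure under a continuous surjection $[0,1]\to Y$.
\end{itemize}

\subsection{Dynamical properties}
A map $f$ is \emph{transitive} if $\bigcup_{n\ge0}f^n(U)$ is dense for every nonempty open set $U$. It is \emph{topologically weakly mixing} if $f\times f$ is transitive. Leo maps have both properties, and both pass to factors.

\subsection{Rotations and liftings}
Let $\phi\colon\R\to\Ci=\R/\mathbb Z$ be the projection. Liftings of circle maps $f,g,u,v$ are denoted by $F,G,U,V$. For $v\in C_\lambda(\Ci)$ and a compact interval $I$ we have
\begin{equation}\label{e:length}
|V(I)|\ge\lambda(v(\phi(I)))\ge\min\{|I|,1\}.
\end{equation}
Hence $\ell(f\circ v)\ge\ell(f)\ge1$. If $\rho(f,g)<1/2$, the liftings can be chosen at distance $\rho(f,g)$, so
\begin{equation}\label{e:lip}
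|\ell(f)-\ell(g)|\le2\rho(f,g).
\end{equation}

\subsection{Triangulations and cells}
Here $d\ge2$. All triangulations $\T$ are smooth, and they exist with arbitrarily small mesh. A \emph{simplex} $\sigma\in\T$ is always closed and $d$-dimensional. The \emph{skeleton} of $\T$ is the union of the boundaries of the simplices. Its image under any smooth self-map of $M$ is a null set. We call $\T$ \emph{$(f,\eps)$-fine} if all simplices and their $f$-images have diameter less than $\eps$.

A \emph{cell} is a set $Q\subset M$ homeomorphic to $\D$ with $\lambda(\partial Q)=0$. A \emph{region} is a connected finite union of cells. A region is a Peano continuum, hence path connected and locally path connected, and it is the closure of its interior. We need three standard facts.
\begin{itemize}
\item[(T1)] If $g$ maps a set $D$ homeomorphically onto a cell $V$ and $L\subset\Int V$ is compact, then $g'(D)\supset L$ for every continuous $g'\colon D\to M$ close enough to $g$. This follows from the homotopy invariance of the degree mod $2$.
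\item[(T2)] If $N$ is a neighborhood of an interior point of a cell $P$, there is a continuous map $R\colon P\to P$ that fixes $\partial P$ pointwise and sends $P\setminus N$ into $\partial P$. We call $R$ a \emph{radial push}.
\item[(T3)] On a connected smooth manifold without boundary of dimension at least two, the compactly supported diffeomorphisms act transitively on $n$-tuples of distinct points.
\end{itemize}

\section{Motivational examples}

\begin{example}
If $|\deg f|\ge2$ then $\ell(f)\ge2$, so all such maps lie in $\mathcal O$. If $\deg f=0$ then $\ell(f)=|F(\R)|$. In particular, if $u$ is the full tent map viewed on the circle, then $\ell(u\circ f)=1$ for every $f$. So the assumption on the degree in Theorem~\ref{t:circle}(2) cannot be dropped.
\end{example}

\begin{example}\label{x:zigzag}
Fix $n\ge1$. On each interval $[j/n,(j+1)/n]$ let $Z_n$ rise with slope $5$ from $j/n$ to $(j+3)/n$, and then fall with slope $-5$ to $(j+1)/n$. Almost every value has five preimages, so $Z_n$ is a lifting of a degree one map $z_n\in C_\lambda(\Ci)$. We have $0\le Z_n(x)-x\le\frac{12}{5n}$, and each of the two bounds is attained once in every period $1/n$. Therefore
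$$\rho(z_n,\mathrm{id})\le\frac{12}{5n}\qquad\text{and}\qquad\ell(z_n)\ge1-\frac2n+\frac{12}{5n}=1+\frac2{5n}.$$
\end{example}

\begin{example}
Let $f$ be the degree one map whose lifting has three full laps $0\to1\to0\to1$ on $[0,1]$, with slopes $\pm3$. Then $\ell(f)=1$. If an interval $J$ contains a lap, then $F(J)$ contains a closed interval of length $1$; otherwise $|F(J)|\ge\frac32|J|$. By Theorem~\ref{t:all}, all $T_{\alpha,\beta}(f)$ are leo, although $f\notin\mathcal O$.
\end{example}

\section{Leo is open on the circle}

\subsection{Expansion of arcs}
The key observation is that intervals of length one control all shorter intervals.

\begin{lem}\label{l:expand}
If $\ell(f)>1$, then $|F(I)|>|I|$ for every compact interval $I$ with $0<|I|\le1$.
\end{lem}
\begin{proof}
Suppose that $I=[x,x']$ satisfies $0<|I|<1$ and $|F(I)|\le|I|$. By \eqref{e:length}, the arcs $A=\phi(I)$ and $f(A)$ both have length $|I|$. By Lemma~\ref{l:back}, $f$ maps $\Ci\setminus A$ into the closed arc $\Ci\setminus\Int f(A)$ of length $1-|I|$. Thus $|F([x',x+1])|\le1-|I|$. This gives $|F([x,x+1])|\le1$, a contradiction.
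\end{proof}

\subsection{Proofs of Theorems~\ref{t:circle} and~\ref{t:all}}

\thmcircle*

\begin{proof}
The set $\mathcal O$ is open by \eqref{e:lip}, and density will follow from (4).

(1) Fix $a\in(0,1)$. By Lemma~\ref{l:expand} and compactness there is $c>0$ with $|F(I)|\ge|I|+c$ whenever $a\le|I|\le1$. For such $I$, \eqref{e:length} gives $|UFV(I)|\ge\min\{|I|+c,1\}$. Hence $(ufv)^n$ maps every arc of length $a$ onto $\Ci$ once $n\ge1/c$.

(2) Since $\ell(fv)>1$, it suffices to show that $|U([a,b])|>1$ whenever $b-a>1$. This holds because $U([a,b])$ contains both the nondegenerate interval $U([a,b-1])$ and its translate by $\deg u$.

(3) Let $f\notin\mathcal O$. We approximate $f$ by maps that have a non-transitive rotation. There are $x,y$ with $F([x,x+1])=[y,y+1]$, so $|\deg f|\le1$, and $F$ preserves Lebesgue measure as a map between these two intervals. If $\deg f=\pm1$, it sends endpoints to endpoints. If $\deg f=0$, then $F$ is periodic and we can choose $x$ with $F(x)=y+1$. For small $t>0$ put
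$$G_t(x+(1-t)s)=y+(1-t)(F(x+s)-y),\qquad 0\le s\le1 .$$
This is a measure-preserving map from $[x,x+1-t]$ onto $[y,y+1-t]$. Extend $G_t$ continuously to $[x+1-t,x+1]$ as follows. If $\deg f=\pm1$, use the slope $\deg f$. If $\deg f=0$, use the slope $2$ on the first half and $-2$ on the second half.

In each case $G_t(x+1)=G_t(x)+\deg f$, and the new piece covers the arc $\phi([y+1-t,y+1])$ in a measure-preserving way. So $G_t$ defines a map $g_t\in C_\lambda(\Ci)$, and $g_t\to f$ as $t\to0$. The map $T_{x-y,0}(g_t)$ leaves the arc $\phi([x,x+1-t])$ invariant, so it is not transitive.

(4) Given $f$ and $r$, let $n=\lceil13/(5r)\rceil$ and take $z_n$ from Example~\ref{x:zigzag}. Then $\ell(z_nf)\ge\ell(z_n)\ge1+\frac2{5n}$ and $\rho(z_nf,f)\le\frac{12}{5n}$. By \eqref{e:lip}, the open ball of radius $\frac1{5n}$ around $z_nf$ lies in $\mathcal O$. It also lies in $B(f,r)$. Finally, $5n<13/r+5<16/r$.
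\end{proof}

\thmall*

\begin{proof}
Suppose that $F(J)\subset J+a$, where $0<|J|\le1$ and $J$ is not a closed interval of length $1$. Under the lifting $F-a$ of $T_{-a,0}(f)$, all iterates of a compact subinterval of $J$ are compact subintervals of $J$. They are shorter than $1$, so $T_{-a,0}(f)$ is not leo.

Conversely, assume the condition. It passes to all $T_{\alpha,\beta}(f)$, so it suffices to show that $f$ is leo. By Theorem~\ref{t:circle} we may assume $\ell(f)=1$, and so $|\deg f|\le1$. The condition gives
\begin{equation}\label{e:strict}
|F(I)|>|I|\quad\text{for compact intervals with }0<|I|<1.
\end{equation}
Suppose $f$ is not leo. Then there is a nondegenerate compact interval $I$ such that all $I_n=F^n(I)$ are shorter than $1$. This property does not depend on the lifting, and it passes to integer translates and to subintervals of $I$. By \eqref{e:strict} and compactness it forces $|I_n|\to1$.

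We claim that, for a suitable lifting $F$, some closed interval $J_0$ of length $1$ satisfies $F(J_0)\subset J_0$. If $\deg f=0$, take $J_0=F(\R)$. Let $\deg f=\pm1$ and put $X=\{x:|F([x,x+1])|=1\}$.

Suppose that $x<x'<x+1$ with $x,x'\in X$. The intervals $F([x'-1,x'])$ and $F([x',x'+1])$ have length $1$ and differ by a translation by $1$, so their interiors are disjoint. Hence $F([x,x'])$ and $F([x',x+1])$ are subintervals of $F([x,x+1])$ with disjoint interiors. This contradicts \eqref{e:strict}, so $X$ is a single class modulo $1$.

Along a subsequence, $I_n$ converges modulo $1$ to an interval $J_0=[x,x+1]$. Passing to the limit in $I_{n+1}$ and $I_{n+2}$, we see that $F(J_0)$ and $F^2(J_0)$ have length $1$. So the left endpoints of $J_0$ and $F(J_0)$ both lie in $X$, and $F(J_0)$ is an integer translate of $J_0$. Changing the lifting proves the claim.

We may now take $I\subset J_0$. The interval $\bigcup_{k\ge0}F^k(\Int J_0)$ has length $1$ and is mapped into itself, so by the condition it equals $J_0$. Thus each endpoint of $J_0$ has the form $F^k(p)$ with $p\in\Int J_0$. Since $p\in I_n$ for all large $n$, both endpoints lie in $I_n$ for all large $n$. This contradicts $|I_n|<1$.
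\end{proof}

\section{Leo is generic in higher dimensions}

From now on $d\ge2$.

\subsection{Perturbations in cells}
The first lemma lets us prescribe both the boundary values and the distribution of a map on a cell.

\begin{lem}\label{l:fill}
Let $Q$ be a cell, $Y$ a region and $h\colon Q\to Y$ a continuous map. Let $\mu$ be a measure equivalent to $\lambda|_Y$ with total mass $\lambda(Q)$. Then there is a continuous map $g\colon Q\to Y$ with $g=h$ on $\partial Q$ and $g_*(\lambda|_Q)=\mu$. Given a cell $V\subset Y$, we can also arrange that for some compact set $D\subset\Int Q$:
\begin{enumerate}
\item $g_*(\lambda|_D)\ge\mu/2$;
\item for each $y\in Y$ there is a compact set $S\subset Q$ with $D\subset\Int S$ and $g(\partial S)=\{y\}$;
\item $g$ maps a subset of $D$ homeomorphically onto $V$.
\end{enumerate}
\end{lem}
\begin{proof}
We first describe how to \emph{insert} a continuous map $k\colon\D\to Y$ into an open set $W\subset\Int Q$. Take coordinates in which $W\supset\{|z|\le4\}$, and a path $\Gamma\colon[0,1]\to Y$ from $k(0)$ to $h(0)$. At $z=t\xi$ with $|\xi|=1$, replace the value of $h$ by
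$$k(t\xi),\qquad k((2-t)\xi),\qquad\Gamma(t-2),\qquad h(4(t-3)\xi)$$
for $t$ in $[0,1]$, $[1,2]$, $[2,3]$, $[3,4]$ respectively. The result is continuous, and the new values lie in $k(\D)\cup\Gamma([0,1])\cup h(W)$. We keep the name $h$ after each modification.

\emph{Step 1.} By (S) there is a continuous surjection $\gamma\colon[0,1]\to Y$ under which every nondegenerate interval has an image of positive measure. Let $\vartheta$ map each of the four quarters of $[0,1]$ affinely onto $[0,1]$, continuously. Insert $k(z)=\gamma(\vartheta(|z|))$, and in the coordinates used put
$$D_0=\{|z|\le1/2\},\qquad Z=\{1/4\le|z|\le1\}.$$
Then insert into $\{|z|<1/4\}$ a homeomorphism onto $V$, and call its domain $D_1$. Now $h(D_0\cap Z)=Y$, and for each $y\in Y$ the map $h$ is identically $y$ on some sphere $\{|z|=t\}$ with $3/4\le t\le1$. We do not change $h$ on $\Lambda=\partial Q\cup Z\cup D_1$ again.

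\emph{Step 2.} Consider the complete metric space of continuous maps $Q\to Y$ that agree with $h$ on $\Lambda$. Let $W\subset Q\setminus\Lambda$ be open and nonempty. Into a small part of $W$ we can insert a homeomorphism onto a small nearby cell of $Y$, using a short path $\Gamma$. This changes a given map as little as we like. By (T1), the image of $W$ under any map close to the new one has nonempty interior.

By Baire's theorem we may therefore assume that $h(W)$ has nonempty interior for all such $W$. Together with Step 1, this shows that every closed ball in $\Int Q$ has an image of positive $\mu$-measure.

\emph{Step 3.} If $P\subset Q$ is compact, every finite measure on $h(P)$ is the $h$-image of a measure on $P$, because $h|_P$ has a Borel section. Choose closed balls $P_1,P_2,\dots\subset\Int Q$ such that every nonempty open subset of $Q$ contains one of them. Let $m_j$ be a measure on $P_j$ with image $2^{-j-1}\mu|_{h(P_j)}$; it is nonzero by Step 2. Let $m_0$ be a measure on $D_0$ with image
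$$\mu-\sum_{j\ge1}h_*m_j\ \ge\ \mu/2.$$
Then $m=\sum_{j\ge0}m_j$ satisfies $h_*m=\mu$, so it is non-atomic and has mass $\lambda(Q)$. It is positive on nonempty open sets and vanishes on $\partial Q$. By (OU) there is a homeomorphism $\psi$ of $Q$, fixing $\partial Q$ pointwise, with $\psi_*(\lambda|_Q)=m$. The map $g=h\psi$ and the set $D=\psi^{-1}(D_0)$ have all the required properties. In (2) we take $S=\psi^{-1}(\{|z|\le t\})$.
\end{proof}

Next we choose the distributions to be prescribed.

\begin{lem}\label{l:transport}
Let $f\in C_\lambda(M)$ and let $\T$ be $(f,\eps)$-fine. For $\sigma\in\T$ there are regions $Y_\sigma$, which are unions of simplices, and measures $\mu_\sigma=\sum_{\tau\in\T,\,\tau\subset Y_\sigma}p_{\sigma\tau}\lambda|_\tau$ with all $p_{\sigma\tau}>0$, such that
$$B(f(\sigma),4\eps)\subset Y_\sigma\subset B(f(\sigma),6\eps),\qquad\mu_\sigma(M)=\lambda(\sigma),\qquad\sum_\sigma\mu_\sigma=\lambda .$$
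Consequently, if a continuous map $g$ satisfies $g_*(\lambda|_\sigma)=\mu_\sigma$ for all $\sigma$, then $g\in C_\lambda(M)$ and $\rho(f,g)\le7\eps$.
\end{lem}
\begin{proof}
For simplices write $\tau'\sim\tau$ if $\dist(\tau,\tau')<4\eps$. Put
$$\nu_\tau=\lambda|_\tau+\frac12\sum_{\tau'\sim\tau}\big(\lambda(\tau)\lambda|_{\tau'}-\lambda(\tau')\lambda|_\tau\big),\qquad
\mu_\sigma=\sum_\tau\frac{\lambda(\sigma\cap f^{-1}(\tau))}{\lambda(\tau)}\,\nu_\tau .$$
The measure $\nu_\tau$ is a combination of the $\lambda|_{\tau'}$, $\tau'\sim\tau$, with positive coefficients. Its support is connected and its mass is $\lambda(\tau)$. By antisymmetry, $\sum_\tau\nu_\tau=\lambda$. Since $f$ preserves $\lambda$, we get $\mu_\sigma(M)=\lambda(\sigma)$ and $\sum_\sigma\mu_\sigma=\lambda$.

The simplices $\tau$ with $\lambda(\sigma\cap f^{-1}(\tau))>0$ meet $f(\sigma)$. They also cover $f(\sigma)$, because the preimage of their union is closed and has full measure in $\sigma$. So the support $Y_\sigma$ of $\mu_\sigma$ is connected and satisfies both inclusions. For the last assertion, note that $g(\sigma)=Y_\sigma$.
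\end{proof}

\begin{prop}\label{p:model}
Let $f\in C_\lambda(M)$, let $3\eps$ be smaller than the injectivity radius of $M$, and let $\T$ be $(f,\eps)$-fine. There are $g\in C_\lambda(M)$ with $\rho(f,g)\le7\eps$, compact sets $D_\sigma\subset\Int\sigma$ and a constant $c>0$ such that for all $\sigma\in\T$:
\begin{enumerate}
\item[(a)] $\lambda(D_\sigma\cap g^{-1}(L))\ge c\lambda(L\cap Y_\sigma)$ for every Borel set $L$;
\item[(b)] for each $y\in Y_\sigma$ there is a compact set $S\subset\sigma$ with $D_\sigma\subset\Int S$ and $g(\partial S)=\{y\}$;
\item[(c)] $g'(D_\sigma)\supset B(f(\sigma),\eps)$ for all $g'$ in a neighborhood of $g$.
\end{enumerate}
\end{prop}
\begin{proof}
On each $\sigma$ apply Lemma~\ref{l:fill} to $f|_\sigma$, $Y_\sigma$ and $\mu_\sigma$, with $V$ a closed ball of radius $3\eps$ centered at a point of $f(\sigma)$. The resulting maps agree with $f$ on the skeleton, so they define a continuous map $g$. Lemma~\ref{l:transport} gives $g\in C_\lambda(M)$ and the bound on $\rho(f,g)$. Property (a) holds with $c=\frac12\min p_{\sigma\tau}$, property (b) is Lemma~\ref{l:fill}(2), and (c) follows from Lemma~\ref{l:fill}(3) and (T1).
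\end{proof}

\subsection{Proof of Theorem~\ref{t:generic}}

\thmgeneric*

\begin{proof}
Let $\mathcal K_k$ be the set of $u\in C_\lambda(M)$ that satisfy \eqref{e:omega} with $r_0=1/k$. Consider the maps $g$ such that, for all $u,v\in\mathcal K_k$ and $x\in M$, some iterate of $ugv$ maps $B(x,1/k)$ onto $M$. Let $\mathcal U_k$ be the interior of the set of these maps, and put $\mathcal G=\bigcap_k\mathcal U_k$.

An $\omega$-open map lies in $\mathcal K_k$ for all large $k$, so (1) holds. Composition with isometries on either side preserves $\mathcal K_k$, and hence $\mathcal U_k$, so (2) holds. It remains to show that $\mathcal U_k$ is dense.

Fix $f$ and a small $\eps\le1/k$, and put $s=\omega(\eps)/2$. Take an $(f,\eps)$-fine triangulation of mesh less than $\omega(s)$. Let $g$ be given by Proposition~\ref{p:model}, let $g'$ be as in (c), and let $u,v\in\mathcal K_k$. For any $X\subset M$, the set $v(B(X,s))\supset B(v(X),\omega(s))$ contains every simplex that meets $v(X)$. Therefore
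\begin{equation}\label{e:cover}
ug'v(B(X,s))\supset u\big(B(fv(X),\eps)\big)\supset B(ufv(X),2s).
\end{equation}
Let $X_0=\{x\}$, and let $X_{n+1}$ be the closed $s$-neighborhood of $ufv(X_n)$. By \eqref{e:cover} and induction, $(ug'v)^n(B(x,s))\supset B(X_n,s)$.

If $X_{n+1}\ne M$, then by connectedness some point lies at distance exactly $s/2$ from $ufv(X_n)$. The open ball of radius $s/2$ around it lies in $X_{n+1}\setminus ufv(X_n)$, so
$$\lambda(X_{n+1})\ge\lambda(X_n)+\min_y\lambda(B(y,s/2)).$$
Hence $X_n=M$ for some $n$. Since $s\le1/k$, this shows that $g\in\mathcal U_k$.
\end{proof}

\section{Leo is not open in higher dimensions}

\subsection{Chessboards}
On the circle, two complementary unions of small arcs cannot both be connected. For $d\ge2$ there are arbitrarily fine colorings in which both colors are connected, like the closed black and white squares of a chessboard.

\begin{lem}\label{l:chess}
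Let $\T$ have mesh less than $\eps$. Then $M$ is covered by finitely many cells of diameter less than $2\eps$ with disjoint interiors, called tiles, each colored black or white. The union $X_0$ of the black tiles and the union $X_1$ of the white tiles satisfy:
\begin{enumerate}
\item the boundary of each tile lies in $X_0\cap X_1$;
\item for $\sigma\in\T$ and $i=0,1$, the set $\sigma\cap X_i$ is a connected finite union of cells with disjoint interiors, contains the vertices of $\sigma$, and has measure $\lambda(\sigma)/2$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the affine structure of a simplex $\sigma$, with barycenter $b$. For each $(d-1)$-face $\tau$ of $\sigma$, with barycenter $b_\tau$, put $a_\tau=(1-t)b_\tau+tb$. Let $\sigma_\tau$ be the cone with base $\tau$ and apex $a_\tau$. These cones have disjoint interiors. By continuity we can choose $t\in(0,1)$, depending on $\sigma$, so that their total measure is $\lambda(\sigma)/2$.

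Let $\Sigma_\tau$ be the cone with base $\partial\tau$ and apex $a_\tau$. The closure of the rest of $\sigma$ is the cone from $b$ over the sphere $\bigcup_\tau\Sigma_\tau$. It is a cell, and it meets $\partial\sigma$ exactly in the union of the $(d-2)$-faces of $\sigma$. These cells are the white tiles. Each $(d-1)$-face $\tau$ belongs to two simplices $\sigma,\sigma'$, and the cells $\sigma_\tau\cup\sigma'_\tau$ are the black tiles.

The boundary of each tile is a union of sets of the form $\Sigma_\tau$, and each of these lies in a black and in a white tile. This gives (1). The set $\sigma\cap X_1$ is the white tile in $\sigma$, and $\sigma\cap X_0=\bigcup_\tau\sigma_\tau\supset\partial\sigma$. Since $d\ge2$, this gives (2).
\end{proof}

\subsection{Proof of Theorem~\ref{t:notopen}}

\thmnotopen*

\begin{proof}
Fix $f\in C_\lambda(M)$, $\eps>0$ and an $(f,\eps)$-fine triangulation $\T$. Take $Y_\sigma,\mu_\sigma$ from Lemma~\ref{l:transport} and $X_0,X_1$ from Lemma~\ref{l:chess}. We first find a continuous map near $f$ that respects the colors, and then we restore the measure.

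Let $h$ be a smooth map with $\rho(h,f)<\eps$. By Sard's theorem, the interior of each tile $P$ contains a regular value $z_P$ of $h$ that is not in the image of the skeleton. The sets $h^{-1}(z_P)$ are finite and pairwise disjoint, and they avoid the skeleton. Apply (T3) in the interior of each simplex. We obtain a homeomorphism $\theta$ of $M$, preserving each simplex, such that every point of $(h\theta)^{-1}(z_P)$ lies in the interior of a tile of the same color as $P$.

Thus if $P$ is white, the compact set $h\theta(X_0)$ misses a neighborhood $N_P$ of $z_P$. If $P$ is black, the same holds for $h\theta(X_1)$. Let $R\colon M\to M$ be given on each tile $P$ by a radial push sending $P\setminus N_P$ into $\partial P$, and put $h_1=Rh\theta$.

A point of $h\theta(X_0)$ lies either in a black tile, which $R$ preserves, or in $P\setminus N_P$ for a white tile $P$. In the second case $R$ sends it into $\partial P\subset X_0$. So $h_1(X_0)\subset X_0$, and likewise $h_1(X_1)\subset X_1$. Since $R$ moves points by less than $2\eps$, we also have $h_1(\sigma)\subset B(f(\sigma),3\eps)\subset Y_\sigma$. Hence
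$$h_1(\sigma\cap X_i)\subset Y_\sigma\cap X_i\qquad(\sigma\in\T,\ i=0,1).$$

Two simplices that meet have a common vertex. So by Lemma~\ref{l:chess}(2), the sets $Y_\sigma\cap X_i$ and $X_i$ are regions, and $\mu_\sigma(X_i)=\lambda(\sigma)/2$. For each of the cells $Q$ that make up $\sigma\cap X_i$, apply Lemma~\ref{l:fill} to the map $h_1|_Q$, the region $Y_\sigma\cap X_i$ and the measure
$$\frac{2\lambda(Q)}{\lambda(\sigma)}\,\mu_\sigma|_{X_i},$$
which has mass $\lambda(Q)$. The resulting maps agree with $h_1$ on the boundaries of the cells. They therefore define a continuous map $g$ with $g(X_i)\subset X_i$ for $i=0,1$. Summing over the cells in $\sigma$ gives
$$g_*(\lambda|_\sigma)=\mu_\sigma|_{X_0}+\mu_\sigma|_{X_1}=\mu_\sigma.$$
By Lemma~\ref{l:transport}, $g\in C_\lambda(M)$ and $\rho(f,g)\le7\eps$. Finally, $g$ is not transitive, because the orbit of $\Int X_0$ stays in the proper closed set $X_0$.
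\end{proof}

\section{Composition with arbitrary maps}

\subsection{Cantor sets}
Fix a smooth chart $\R^d\subset M$, and let $E$ be the middle-thirds Cantor set in the first coordinate axis. Call a compact set \emph{tame} if, for each $\delta>0$, it is covered by the interiors of finitely many disjoint smooth closed balls of diameter less than $\delta$. The set $E$ is tame. The next lemma is a measure-preserving version of a classical argument for straightening Cantor sets, cf.\ \cite{Bing}.

\begin{lem}\label{l:tame}
If $C$ is tame and $\lambda(C)=0$, there is a homeomorphism $u\in C_\lambda(M)$ with $u^{-1}(C)\subset E$.
\end{lem}
\begin{proof}
Put $\mathcal C_0=\{M\}$. For $n\ge1$ choose a finite family $\mathcal C_n$ of disjoint smooth closed balls of diameter less than $1/n$ whose interiors cover $C$. We can arrange that each of them meets $C$ and lies in the interior of a member of $\mathcal C_{n-1}$.

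Starting from $w_0=\mathrm{id}$, we construct diffeomorphisms $w_n$ of $M$ such that:
\begin{itemize}
\item $w_n=w_{n-1}$ outside $\bigcup\mathcal C_{n-1}$, and $w_n(P)=w_{n-1}(P)$ for $P\in\mathcal C_{n-1}$;
\item for $P\in\mathcal C_n$, the ball $w_n(P)$ has diameter less than $1/n$ and its interior meets $E$.
\end{itemize}
Let $P\in\mathcal C_{n-1}$ contain the balls $P_1,\dots,P_k\in\mathcal C_n$. The interior of $w_{n-1}(P)$ contains infinitely many points of $E$, since $E$ is perfect. Working in this interior, use (T3) to move one interior point of each $w_{n-1}(P_j)$ to a point of $E$. Then shrink each ball towards its point by a diffeomorphism supported near that ball. Doing this for all $P$ gives $w_n$.

The sequences $w_n$ and $w_n^{-1}$ are uniformly Cauchy, so $w_n$ converges to a homeomorphism $w$, and $w(C)\subset E$. Near each point outside $C$, the map $w$ equals some $w_n$. Since $\lambda(C)=0$, the measure $m=w_*\lambda$ is absolutely continuous. It is also positive on nonempty open sets.

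In the chart put $Q_t=[-2,2]^{d-1}\times[0,t]$, so that $E\subset\partial Q_t$. By continuity there are small $s,t>0$ with $m(Q_t)=\lambda(Q_s)$. Let $\chi$ be a homeomorphism of $M$ that fixes $E$ pointwise and maps $Q_t$ onto $Q_s$. The measures $\chi_*m$ and $\lambda$ give the same mass to $Q_s$ and vanish on $\partial Q_s$. Applying (OU) to $Q_s$ and to $M\setminus\Int Q_s$, we get a homeomorphism $\psi$ that fixes $\partial Q_s$ pointwise and satisfies $\psi_*\chi_*m=\lambda$. Take $u=(\psi\chi w)^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:arbitrary}}

\thmarbitrary*

\begin{proof}[Proof of (1)]
Let $g$ be any of the maps given by Proposition~\ref{p:model}; these maps are dense. Put $b=\min_y\lambda(B(y,\eps))$. We claim that every continuum $K$ satisfies
\begin{equation}\label{e:growth}
g(K)=M\qquad\text{or}\qquad\lambda(g(K))\ge(1+cb)\lambda(K).
\end{equation}
This suffices, because $u$ and $v$ are onto, send continua to continua, and do not decrease their measure.

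Let $L=g(K)$, let $\mathcal S=\{\sigma\in\T:K\cap D_\sigma\ne\emptyset\}$, and let $Y'=\bigcup_{\sigma\notin\mathcal S}Y_\sigma$. By (a),
\begin{equation}\label{e:gain}
\lambda(L)=\lambda(g^{-1}(L))\ge\lambda(K)+\sum_{\sigma\notin\mathcal S}\lambda(D_\sigma\cap g^{-1}(L))\ge\lambda(K)+c\lambda(L\cap Y').
\end{equation}
Note that if two simplices $\sigma,\sigma'$ meet, then $B(f(\sigma),\eps)\subset Y_\sigma\cap Y_{\sigma'}$. Recall also that $f$ is onto.

If $\mathcal S$ has at most one element, these two facts give $Y'=M$, and \eqref{e:gain} implies \eqref{e:growth}.

Otherwise, for each $\sigma\in\mathcal S$ the continuum $K$ meets both $D_\sigma$ and $M\setminus\sigma$. So it meets the boundary of every set $S$ in (b), and $L\supset Y_\sigma$. If $\mathcal S=\T$, then $L=M$. If not, some $\sigma\in\mathcal S$ meets some $\sigma'\notin\mathcal S$. Then $\lambda(L\cap Y')\ge b\ge b\lambda(K)$, and \eqref{e:gain} again implies \eqref{e:growth}.
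\end{proof}

\begin{proof}[Proof of (2)]
Let $\mathcal V_n$ be the set of $g\in C_\lambda(M)$ that map the skeleton of some triangulation of mesh less than $1/n$ into $M\setminus E$. This set is open.

To see that it is dense, fix $f$ and $\eps<1/n$. Take an $(f,\eps)$-fine triangulation and a smooth map $h$ with $\rho(h,f)<\eps$. Cover $E$ by the interiors of finitely many disjoint smooth closed balls of diameter less than $\eps$. The $h$-image of the skeleton is compact and null, so it misses a neighborhood of some interior point of each ball. Composing $h$ with radial pushes in these balls gives a map $h_1$ that sends the skeleton into $M\setminus E$ and satisfies $h_1(\sigma)\subset Y_\sigma$. Apply Lemma~\ref{l:fill} to $h_1|_\sigma$, $Y_\sigma$ and $\mu_\sigma$ for each $\sigma$. By Lemma~\ref{l:transport} we obtain $g\in\mathcal V_n$ with $\rho(f,g)\le7\eps$.

Now let $f\in\bigcap_n\mathcal V_n$ and $C=f^{-1}(E)$. This is a nonempty compact null set that misses the skeleta of arbitrarily fine triangulations. A compact subset of the interior of a simplex $\sigma$ lies in the interior of a smooth closed ball contained in $\Int\sigma$, so $C$ is tame. With $u$ from Lemma~\ref{l:tame} we get
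$$(uf)^{-1}(C)=f^{-1}(u^{-1}(C))\subset f^{-1}(E)=C .$$
So $uf$ maps the proper nonempty open set $M\setminus C$ into itself, and it is not leo.
\end{proof}

\begin{proof}[Proof of (3)]
Consider the maps $g\in C_\lambda(M)$ for which there is $r\in(0,1/n)$ with the following property. For each $y\in M$, some compact set $S$ of diameter less than $1/n$ satisfies
\begin{equation}\label{e:island}
g(\partial S)\subset B(y,r),\qquad g(\Int S)\supset B(y,2r).
\end{equation}
Let $\mathcal W_n$ be the interior of the set of these maps. For $\eps<1/n$, the map $g$ of Proposition~\ref{p:model} lies in $\mathcal W_n$: take $r=\eps/2$, choose $\sigma$ with $y\in f(\sigma)$, and use (b) and (c). So $\mathcal W_n$ is open and dense.

Let $f\in\bigcap_n\mathcal W_n$ and $u,v\in C_\lambda(M)$. Put $w=vu$ and $h=fw$. Since $u\circ h=(ufv)\circ u$, the map $ufv$ is a factor of $h$. So it suffices to prove that $H=h\times h$ is transitive. Let $K_1,K_2$ be closed balls, and let $L$ be the closure of $\bigcup_{j\ge0}H^j(K_1\times K_2)$. We must show that $L=M\times M$.

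By Lemma~\ref{l:back}, applied in $M\times M$, the open set $H^{-1}(\Int L)$ lies in $L$, hence in $\Int L$. It has the same measure as $\Int L$, so it is dense in $\Int L$. Thus $H$ maps $\overline{\Int L}$ into itself. This set contains $K_1\times K_2$, and so
\begin{equation}\label{e:regular}
L=\overline{\Int L}.
\end{equation}
Put $P_j=wh^j(K_1)$ and $P_j'=wh^j(K_2)$. The measures of these continua are bounded away from zero, so their diameters exceed some $\delta>0$. The set $L'=(w\times w)(L)$ is the closure of $\bigcup_jP_j\times P_j'$. Its measure is at least that of $L$, and $(f\times f)(L')\subset L$. Lemma~\ref{l:back} gives
\begin{equation}\label{e:pull}
(f\times f)^{-1}(\Int L)\subset L'.
\end{equation}

We claim that if a nonempty open product $W_1\times W_2$ misses $L$, then so does $M\times W_2$. Take $n$ so large that $1/n<\delta$ and $W_1$ contains a ball of radius $1/n$. Let $r$ be the radius given by $f\in\mathcal W_n$. Suppose that $B(y,r)\times W_2$ misses $L$, which is true for at least one $y$, and take $S$ as in \eqref{e:island} for the map $f$.

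If $P_j'$ meets $f^{-1}(W_2)$, then $f(P_j)$ misses $B(y,r)$, so $P_j$ misses $\partial S$. Since $P_j$ is connected and has larger diameter than $S$, it misses $S$. Therefore the open set $\Int S\times f^{-1}(W_2)$ misses $L'$. By \eqref{e:pull}, its image under $f\times f$ misses $\Int L$. This image contains the open set $B(y,2r)\times W_2$, which then misses $L$ by \eqref{e:regular}.

So the set of $y$ for which $B(y,r)\times W_2$ misses $L$ contains the $r$-neighborhood of each of its points. As $M$ is connected, this set is all of $M$, which proves the claim.

The claim also holds with the two coordinates exchanged. If $L\ne M\times M$, then applying it once in each coordinate shows that $L$ is empty, which is absurd.
\end{proof}

\end{document}
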